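\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\D}{\Delta}
\newcommand{\E}{\mathcal{E}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jet}{\mathrm{jet}^\infty_0\,}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Reference}[2]{\par\medskip\noindent\textbf{#1 (#2)}\\*
 \begingroup\itshape}{\par\endgroup\medskip}
\newenvironment{Proof}{\par\noindent\textbf{Proof:\ }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{An Algebraic Proof of the Intertwining Property\\
 of the Heat Kernel Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Weingart showed that the heat kernel coefficients of a generalized Laplacian
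 intertwine its powers with those of the flat Laplacian $\D$. We derive this
 from a single commutator. The formal series $e^{-z\D}\delta$ obeys the same
 differentiation rules as the Gaussian, so it can replace the Gaussian in the
 formal solution of the heat equation, and the result of this substitution is
 the theorem. Polterovich's inversion formula and Weingart's characterization
 of the jets of the coefficients follow in a few lines each.
\end{abstract}

\section{Introduction}
 Let $\E$ be a vector bundle over a closed Riemannian manifold $M$ of dimension
 $n$. An operator $L$ on sections of $\E$ is a generalized Laplacian if locally
 it equals $-\sum g^{ij}\partial_i\partial_j$ up to terms of lower order. The
 heat equation $\partial_t\psi_t=-L\psi_t$ with initial value $\psi$ is solved by
 $\psi_t(y)=\int_Mk_t(x,y)\,\psi(x)\,d\mathrm{vol}(x)$ for a smooth kernel
 $k_t(x,y):\E_x\to\E_y$. In the model case of the flat Laplacian
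 $\D=-\sum\partial_i^2$ on a euclidean space this kernel is a Gaussian. In
 general it has the expansion of Minakshisundaram and Pleijel
 (\cite{mp}, \cite{bgv})
 \begin{equation}\label{ae}
  k_t(x,y)\;\sim\;(4\pi t)^{-n/2}\,e^{-\dist^2(x,y)/4t}\,
  \sum_{k\geq0}t^k\,\hat a_k(x,y)\qquad(t\to0^+)
 \end{equation}
 near the diagonal. Following Weingart we put $a_k(x,y):=j(x,y)\,\hat a_k(x,y)$,
 where $j(\cdot,y)$ is the density of the Riemannian volume in normal
 coordinates centered at $y$. Our purpose is to give a simpler proof of the
 main theorem of \cite{w1}:

 \begin{Reference}{Theorem \ref{main}}{Weingart's Intertwining Property}
  Fix $y\in M$ and let $\D$ be the flat Laplacian on $\E_y$--valued functions
  on $T_yM$. Then for every smooth section $\psi$ of $\E$ and every $\mu\geq0$
  $$
   \frac{(-1)^\mu}{\mu!}\,\big[L^\mu\psi\big](y)\;=\;
   \sum_{\nu=0}^\mu\frac{(-1)^\nu}{\nu!}\,
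   \Big[\D^\nu\big(\,(a_{\mu-\nu}(\cdot,y)\,\psi)\circ\exp_y\big)\Big](0)\,.
  $$
 \end{Reference}

 The proof in \cite{w1} is analytic. It integrates (\ref{ae}) against $\psi$,
 which needs a uniform remainder, expands each of the resulting Gaussian
 integrals asymptotically, and compares the double series with a third
 asymptotic expansion, that of $e^{-tL}\psi$, quoted from \cite{bgv}. The
 closest other argument we know is Ronge's proof of the Lorentzian counterpart
 (\cite[Theorem 3.3]{ro} with $m\leq0$). It is a telescoping induction with the
 explicit transport equations and with Riesz distributions, which are defined
 by analytic continuation.

 The proof below needs none of these steps. It starts from the equation by
 which the coefficients are constructed in the first place: the right hand
 side of (\ref{ae}) solves the heat equation formally. This classical fact is
 our only contact with the heat kernel, and it says nothing about the powers
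 of $L$. We do not even write the equation out, but merely replace the
 Gaussian in it by $e^{-z\D}\delta$. That this is allowed follows from
 $[\D,x_i]=-2\partial_i$.

 The ideas behind this substitution have a history. That one sequence of
 coefficients serves for different families of model kernels goes back to
 Hadamard and Riesz (\cite{had}, \cite{ri}), and is called off--diagonal
 functoriality in \cite{bkw}. Formal distributions supported at a point, which
 obey the integration by parts rule of a Gaussian integral, are the formal
 oscillatory integrals of \cite{kar}. Our contribution is the observation that
 the two together make the intertwining property immediate. (Weingart treats
 the subject again in \cite[Chapter 2]{w2}; the comparisons made here refer
 to \cite{w1}.)

 We also reprove the two consequences drawn in \cite{w1}, without the
 $\mathfrak{sl}_2$--representations, the invariant theory and the scalar product
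 on polynomials used there. The first is the formula of \cite{p1}, \cite{p2}
 in the range $r\geq k$ obtained by Weingart:

 \begin{Reference}{Theorem \ref{polt}}{Polterovich's Inversion Formula}
  If $r\geq k\geq0$, then for every smooth section $\psi$ of $\E$
  $$
   a_k(y,y)\,\psi(y)\;=\;\sum_{l=0}^r\binom{r+\frac n2}{r-l}\,
   \frac{(-1)^k}{4^l\,l!\,(k+l)!}\,
   \Big[L^{k+l}\big(\dist^{2l}(\cdot,y)\,\psi\big)\Big](y)\,.
  $$
 \end{Reference}

 The second is Theorem \ref{char}, which recovers the full Taylor series of
 each $a_k(\cdot,y)$ at $y$ from the intertwining property.

\section{The Intertwining Property by Substitution}
 Fix $y$ and use normal coordinates to identify a neighborhood of $y$ with a
 ball $U$ around $0$ in $V:=T_yM$, so that $\dist(x,y)=|x|$ and
 $d\mathrm{vol}=j\,dx$. Choose any trivialization of $\E$ over $U$ which is the
 identity on $E:=\E_y$. Then $L=\sum c_\alpha\partial^\alpha$ acts on $E$--valued
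 functions, and the $c_\alpha$ and $a_k:=a_k(\cdot,y)$ are smooth $\End E$--valued
 functions. An $\End E$--valued distribution $u$ pairs with $\psi$ to a vector
 $\langle u,\psi\rangle\in E$, extending $\int u\,\psi\,dx$, and the transpose
 of $L$ for this pairing is $L^\top u:=\sum(-\partial)^\alpha(u\,c_\alpha)$. Put
 $$
  q\;:=\;(4\pi z)^{-n/2}\,e^{-|x|^2/4z}\,,\qquad\qquad
  a\;:=\;\sum_{k\geq0}z^k\,a_k\,.
 $$
 We consider expressions $qf$, where $f$ is a formal Laurent series in $z$ with
 finitely many negative powers and smooth $\End E$--valued coefficients. They
 are differentiated termwise by the Leibniz rule, and $qf=0$ means $f=0$.

 Let us recall what the heat kernel coefficients are. For a generalized
 Laplacian $H$ there is near $y$ a unique series $\phi=\sum_{k\geq0}z^k\phi_k$
 with $\phi_0(y)=\id$ and $(\partial_z+H)(q\phi)=0$. Its terms $\phi_k(x)$ are
 the coefficients in the expansion of the heat kernel of $H$ from the fiber
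 over $y$ to the fiber over $x$ (\cite[Theorems 2.26 and 2.30]{bgv}). We take
 for $H$ the transpose $L^*$ of $L$ with respect to $d\mathrm{vol}$, whose heat
 kernel is that of $L$ with source and target interchanged
 (\cite[Chapter 2]{bgv}). As $L^\top=j\,L^*j^{-1}$ and $j(0)=1$, the statement
 reads
 \begin{equation}\label{formal}
  (\partial_z+L^\top)(q\,a)\;=\;0\,,\qquad\qquad a_0(0)\;=\;\id\,.
 \end{equation}
 This description of the $a_k$ is local, so from here on $M$ need not be closed.

 Now let $\delta$ be the Dirac distribution at $0$ and form the power series
 $$
  \gamma\;:=\;e^{-z\D}\delta\;=\;\sum_{\nu\geq0}z^\nu\,\delta_\nu\,,
  \qquad\qquad\delta_\nu\;:=\;\frac{(-1)^\nu}{\nu!}\,\D^\nu\delta\,.
 $$
 Each coefficient of a product $\gamma f$ is a finite sum of distributions
 supported at $0$, so no question of convergence arises.

 \begin{Lemma}\label{sub}
  The substitution $T:\,qf\longmapsto\gamma f$ commutes with $\partial_1,\ldots,
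  \partial_n$, with $\partial_z$ and with multiplication by smooth matrix
  functions. In particular it commutes with $\partial_z+L^\top$.
 \end{Lemma}

 \begin{Proof}
  The claim for multiplication is clear. From $x_i\D^\nu=\D^\nu x_i+2\nu\,
  \partial_i\D^{\nu-1}$ and $x_i\delta=0$ we get
  $x_i\delta_\nu=-2\,\partial_i\delta_{\nu-1}$, with $\delta_{-1}:=0$. Hence
  $$
   \partial_i\gamma\;=\;-\frac{x_i}{2z}\,\gamma\,,\qquad\textrm{just as}\qquad
   \partial_iq\;=\;-\frac{x_i}{2z}\,q\,.
  $$
  By the Leibniz rule $T$ commutes with $\partial_i$, and therefore with $\D$.
  Thus $\partial_z\gamma=-\D\gamma=T(-\D q)=T(\partial_zq)$, and by the Leibniz
  rule $T$ commutes with $\partial_z$ as well.
 \end{Proof}

 Apply $T$ to (\ref{formal}). The power series $\gamma a=\sum z^\mu u_\mu$
 satisfies $(\partial_z+L^\top)(\gamma a)=0$, that is
 $(\mu+1)\,u_{\mu+1}=-L^\top u_\mu$, and it begins with $u_0=a_0\delta=\delta\,\id$.
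 Therefore
 \begin{equation}\label{key}
  \gamma\,a\;=\;e^{-zL^\top}(\delta\,\id)\,.
 \end{equation}
 Pairing both sides with $\psi$ completes the proof of the main theorem:

 \begin{Theorem}[Weingart's Intertwining Property]\label{main}\hfil\break
  For every smooth section $\psi$ we have
  $[e^{-zL}\psi](0)=[e^{-z\D}(a\psi)](0)$ as formal power series in $z$.
  Equivalently, for all $\mu\geq0$:
  $$
   \frac{(-1)^\mu}{\mu!}\,\big[L^\mu\psi\big](0)\;=\;
   \sum_{\nu=0}^\mu\frac{(-1)^\nu}{\nu!}\,\big[\D^\nu(a_{\mu-\nu}\,\psi)\big](0)\,.
  $$
 \end{Theorem}

 \begin{Remark}[Metrics of Arbitrary Signature]\hfil\break
  Positivity of the metric played no role in passing from (\ref{formal}) to
  (\ref{key}). For an indefinite metric put $|x|^2=\sum\epsilon_ix_i^2$ and
  $\D=-\sum\epsilon_i\partial_i^2$ with $\epsilon_i=\pm1$, and define the $a_k$
  by (\ref{formal}). Both $q$ and $\gamma$ are then annihilated by
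  $\partial_i+\epsilon_ix_i/2z$, and the same proof applies.
 \end{Remark}

 We turn to the values $a_k(0)$. Applying $T$ to
 $z^2\partial_zq=(\frac14|x|^2-\frac n2z)\,q$ gives $|x|^2\delta_0=0$ and
 $\frac14|x|^2\,\delta_{\nu+1}=(\nu+\frac n2)\,\delta_\nu$. By iteration the
 polynomials $p_l:=\frac1{l!}(-\frac14|x|^2)^l$ satisfy
 $$
  p_l\,\delta_{\nu+l}\;=\;\binom{-\frac n2-\nu}l\,\delta_\nu\quad(\nu\geq0)\,,
  \qquad\qquad p_l\,\delta_m\;=\;0\quad(m<l)\,.
 $$
 We finish as in \cite{w1} with Vandermonde's identity. Let
 $f=\sum_{k\geq0}z^kf_k$ be any power series, and write $(\,\cdot\,)_m$ for the
 coefficient of $z^m$. For $r\geq k$ we find
 \begin{equation}\label{inv}
  \sum_{l=0}^r\binom{r+\frac n2}{r-l}\,p_l\,(\gamma f)_{k+l}
  \;=\;\sum_{\nu=0}^k\binom{r-\nu}r\,f_{k-\nu}\,\delta_\nu\;=\;f_k(0)\,\delta\,,
 \end{equation}
 because $\binom{r-\nu}r=0$ for $1\leq\nu\leq r$. Taking $f=a$, inserting
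 (\ref{key}) and pairing with $\psi$ proves:

 \begin{Theorem}[Polterovich's Inversion Formula]\label{polt}\hfil\break
  If $r\geq k\geq0$, then for every smooth section $\psi$
  $$
   a_k(0)\,\psi(0)\;=\;\sum_{l=0}^r\binom{r+\frac n2}{r-l}\,
   \frac{(-1)^k}{4^l\,l!\,(k+l)!}\,\big[L^{k+l}(|x|^{2l}\,\psi)\big](0)\,.
  $$
 \end{Theorem}

 To recover the whole Taylor series $\jet a$ at the origin we test the
 intertwining property on the exponentials $e_\xi(x):=e^{\langle\xi,x\rangle}$,
 $\xi\in V$, which satisfy $\D e_\xi=-|\xi|^2e_\xi$.

 \begin{Definition}[The Symbol of the Difference Operator]\hfil\break
  The difference operator of \cite{w1} is the formal series $e^{-zL}e^{z\D}$.
  Its full symbol at the origin is the power series in $z$, with
  $\End E$--valued polynomials in $\xi$ as coefficients, given by
  $$
   \sigma(z,\xi)\,v\;:=\;\big[e^{-zL}e^{z\D}(e_\xi v)\big](0)
   \;=\;e^{-z|\xi|^2}\,\big[e^{-zL}(e_\xi v)\big](0)\,,\qquad v\in E\,.
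  $$
 \end{Definition}

 Suppose that a power series $b=\sum_{k\geq0}z^kb_k$ of smooth $\End E$--valued
 functions satisfies $[e^{-zL}\psi](0)=[e^{-z\D}(b\psi)](0)$ for all $\psi$. We
 have $e_\xi^{-1}\,\D\,e_\xi=\D-2\partial_\xi-|\xi|^2$, where $\partial_\xi$ is
 the derivative in the direction $\xi$, and the three summands commute. So the
 choice $\psi=e_\xi v$ and Taylor's formula give
 $$
  \sigma(z,\xi)\;=\;\big[e^{2z\partial_\xi}\,e^{-z\D}\,b\big](0)
  \;=\;\big(e^{-z\D}\,\jet b\big)\big|_{x=2z\xi}\,.
 $$
 The substitution $x=2z\xi$ sends $z^kx^\alpha$ to
 $2^{|\alpha|}z^{k+|\alpha|}\xi^\alpha$. It is injective, and in its image the
 coefficient of $z^r$ has degree at most $r$ in $\xi$. Undoing it, and recalling
 that $b=a$ is a solution by Theorem \ref{main}, we obtain:

 \begin{Theorem}[Weingart's Characterization of the Coefficients]\label{char}
 \hfil\break
  The coefficient of $z^r$ in $\sigma(z,\xi)$ has degree at most $r$ in $\xi$.
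  Every series $b$ with the intertwining property has the same Taylor series at
  the origin as $a$, namely
  $$
   \jet b\;=\;\jet a\;=\;e^{z\D}\,\sigma\Big(z,\frac x{2z}\Big)\,.
  $$
 \end{Theorem}

 In \cite{w1} the series $\sigma$ is written as the $\sharp$--dual of the value
 of the difference operator at the origin, and the substitution $\xi=x/2z$ as
 $(2z)^{-N}$.

 Finally, a single derivative of a single coefficient can be isolated directly.
 The proof of Lemma \ref{sub} shows that
 $\gamma\,\partial_if=(\partial_i+\frac{x_i}{2z})(\gamma f)$. Taking
 $f=\partial^\alpha a$ in (\ref{inv}) and using (\ref{key}) therefore gives
 $$
  (\partial^\alpha a_k)(0)\,v\;=\;\sum_{l=0}^r\binom{r+\frac n2}{r-l}\,
  \Big(\Big[e^{-zL}\Big(\frac x{2z}-\partial\Big)^{\!\alpha}(p_l\,v)\Big](0)
  \Big)_{k+l}
 $$
 for every multiindex $\alpha$, every $v\in E$ and all $r\geq k\geq0$. For
 $\alpha=0$ this is Polterovich's formula.

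\end{document}
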